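\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\epsilon}
\newcommand{\ud}{\underline{d}}
\newcommand{\ochi}{\overline{\chi}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
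\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\begin{document}

\title{Joint limits of samplings and observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a subsequence, a sequence of metric measure spaces has two limits: a limit in sampling and a limit pyramid. Elek represented the first by a quantum metric measure space and used it to bound observable invariants from above. We represent both limits by a single object, with no assumption on the diameter. When the limiting distances are not random, we prove the converse. This determines all possible limit pyramids and the exact range of limits of every continuous monotone invariant. For random distances the converse is false. We construct a sampling limit with sixteen points at which the lower limits of such invariants cannot even be computed.
\end{abstract}
\maketitle
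\tableofcontents

\section{Introduction and preliminaries}

\subsection{Samplings and quantum metric spaces}
An \emph{mm-space} is a complete separable metric space with a Borel probability measure of full support. We write $\chi$ for the set of their isomorphism classes, and we put no bound on the diameter. A separable pseudometric space with a probability measure is identified with the mm-space that it defines.

The distances between independent random points $x_1,x_2,\dots$ of $X\in\chi$ form a random element of the compact space of $[0,\infty]$-valued pseudometrics on $\bN$. Let $\tau(X)$ be its law. The weak closure $\ochi$ of $\tau(\chi)$ is Gromov's sampling compactification \cite{Gro}.

Gromov asked whether the invariants of mm-spaces extend to $\ochi$. To answer this, Elek \cite{E} introduced the following objects (compare \cite{LS}). A \emph{qmm-space} is a standard probability space $(X,\mu)$ with a symmetric Borel map $d^*:X^2\to\Prob[0,\infty]$ such that, for almost every triple of points, independent lengths drawn from $d^*$ almost surely satisfy the triangle inequality. Given random points $x_i$, draw $D_{ij}=D_{ji}$ independently from $d^*(x_i,x_j)$ for $i<j$, and put $D_{ii}=0$. The law of $(D_{ij})$ is $\tau(X)$. We do not require $d^*(x,x)=\delta_0$, since this can be arranged on $X\times[0,1]$.

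We write $\ud(x,y)$ for the least point of the support of $d^*(x,y)$. We call $X$ \emph{deterministic} if $d^*=\delta_d$ for a function $d$.

For spaces of diameter at most one, the main theorem of \cite{E} says that every sampling limit is $\tau(X)$ for some qmm-space $X$. Elek also proved that if $\tau(X)=\tau(X')$, then $X$ and $X'$ have almost everywhere equal pull-backs under suitable measure preserving maps from $[0,1]$. This uniqueness theorem holds in our setting as well, as one sees by replacing each length $t$ by $t/(1+t)$.

\subsection{Observables and pyramids}
A \emph{cube} is a set $Q=[-R,R]^k$, where $R,k\in\bN$. Cubes and the spaces $\bR^k$ carry the maximum metric, and $\Prob(Q)$ carries the Prokhorov metric. For $X\in\chi$, the set $\cM_Q(X)$ of laws of $1$-Lipschitz maps $X\to Q$ is compact. Put $\cP(X)=(\cM_Q(X))_Q$.

A \emph{pyramid} $\cP=(\cM_Q(\cP))_Q$ is a limit of such families, in the Hausdorff metric for each $Q$. Pyramids form a compact metrizable space $\Pi$, ordered by inclusion. This agrees with Gromov's definition \cite[Section 3]{OS}. Moreover, $\cP(X_n)\to\cP(Y)$ if and only if $X_n$ \emph{concentrates} to $Y$, that is, converges to it in the observable distance \cite{Sh}. We say that a measure \emph{belongs to} $\cP$ if it lies in some $\cM_Q(\cP)$. This property is preserved by $1$-Lipschitz maps between cubes.

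Let $f_1,f_2,\dots$ be bounded Borel functions on a standard probability space $(X,\mu)$. We call
$$\rho(x,y)=\sup_k|f_k(x)-f_k(y)|\in[0,\infty]$$
the \emph{cylindrical metric} generated by them. Let $\Lip(\rho)$ be the set of bounded Borel functions that are $1$-Lipschitz for $\rho$ on a set of full measure. The pyramid $\cP(\rho)$ consists of the closures of the sets of laws of maps $X\to Q$ with coordinates in $\Lip(\rho)$. These are examples of extended metric measure spaces. Gigli, Suzuki and Vincini \cite{GSV} recently proved that every pyramid comes from an extended metric measure space.

\subsection{The joint compactification}
The theorems of \cite{E} and \cite{GSV} describe the two limits of a sequence separately. Gromov's question concerns the relation between them. Let
$$\cJ=\overline{\{(\tau(X),\cP(X)):X\in\chi\}}\subset\ochi\times\Pi,
\qquad \Pi(\zeta)=\{\cP:(\zeta,\cP)\in\cJ\}.$$
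For $\alpha\in\Prob[0,\infty]$, let $q_\alpha:(0,1)\to[0,\infty]$ be the quantile function. Let $W_\infty(\alpha,\beta)$ be the least $r\in[0,\infty]$ such that $q_\alpha\le q_\beta+r$ and $q_\beta\le q_\alpha+r$. On a qmm-space we define
$$\rho_X(x,y)=\esssup_z W_\infty\big(d^*(x,z),d^*(y,z)\big).$$
For a finite-valued deterministic distance this is $\|d(x,\cdot)-d(y,\cdot)\|_\infty$. A cylindrical metric $\rho$ on $X$ is \emph{compatible} if
$$\rho_X\le\rho\ \text{ for all pairs},\qquad \rho\le\ud\ \text{ for almost all pairs}.$$

\begin{theorem}\label{main}
\emph{(a)} For every $(\zeta,\cP)\in\cJ$ there are a qmm-space $X$ and a compatible metric $\rho$ on it such that $\tau(X)=\zeta$ and $\cP(\rho)=\cP$.

\emph{(b)} Conversely, if $X$ is deterministic and $\rho$ is compatible, then $(\tau(X),\cP(\rho))\in\cJ$.
\end{theorem}

Forgetting $\rho$ in (a) gives Elek's representation theorem. Forgetting $d^*$ gives the existence statement of \cite{GSV}. By uniqueness, if one representative of $\zeta$ is deterministic, then all are, up to null sets. For such $\zeta$, Theorem \ref{main} therefore describes $\Pi(\zeta)$ exactly.

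For concentrating sequences no hypothesis on $\zeta$ is needed. A \emph{kernel} on $Y\in\chi$ is a symmetric function $G:Y^2\to[0,\infty]$ such that, for all $x,y,z$,
$$d_Y(x,y)\le G(x,y),\qquad G(x,z)\le d_Y(x,y)+G(y,z).$$
A kernel satisfies the triangle inequality, so $(Y,G)$ is a deterministic qmm-space.

\begin{theorem}\label{conc}
Let $Y\in\chi$ and $\zeta\in\ochi$. There is a sequence that concentrates to $Y$ and converges to $\zeta$ in sampling if and only if $\zeta=\tau(Y,G)$ for a kernel $G$ on $Y$.
\end{theorem}

\subsection{Limits of mm-invariants}
We will see that $\rho_X$ is itself compatible. Put $\cP^-(X)=\cP(\rho_X)$. Following \cite{E}, call a Borel map $f:X\times[0,1]\to Q$ \emph{$1$-Lipschitz} if $\|f(x,u)-f(y,v)\|\le\ud(x,y)$ almost everywhere. Let $\cP^+(X)$ consist of the closures of the sets of laws of these maps.

\begin{theorem}\label{fibre}
Let $X$ be a qmm-space and $\zeta=\tau(X)$. Then $\Pi(\zeta)$ is compact and connected, its greatest element is $\cP^+(X)$, and all its elements contain $\cP^-(X)$.

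If $X$ is deterministic, then $\cP^-(X)$ is the least element of $\Pi(\zeta)$. In this case, for every continuous increasing $I:\Pi\to\bR$, the possible limits of $I(\cP(X_n))$ along sequences with $\tau(X_n)\to\zeta$ form exactly the interval
$$[\,I(\cP^-(X)),\ I(\cP^+(X))\,].$$
\end{theorem}

For diameter at most one, the assertion about $\cP^+$ is essentially contained in \cite[Section 8]{E}. The new assertions are the connectedness, the lower bound and its sharpness.

Let $I_\kappa$ be the observable diameter with real screen, or the separation distance, in which case $\kappa$ is a vector. Ozawa and Shioya extended these invariants monotonically to $\Pi$. Their limit formulas \cite[Theorem 1.1]{OS}, with the proof completed in \cite{Y}, show that if $\cP_n\to\cP$ and $\kappa'<\kappa<\kappa''$, then all limit points of $I_\kappa(\cP_n)$ lie between $I_{\kappa''}(\cP)$ and $I_{\kappa'}(\cP)$. Hence $\tau(X_n)\to\tau(X)$ implies
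$$I_{\kappa''}(\cP^-(X))\le\liminf_n I_\kappa(X_n)\le\limsup_n I_\kappa(X_n)\le I_{\kappa'}(\cP^+(X)).$$
For deterministic $X$, each of the values $I_\kappa(\cP^\pm(X))$ is attained as a limit whenever it is continuous at $\kappa$. This supplies sharp lower bounds to go with the upper bounds of \cite[Theorems 3 and 4]{E}.

\begin{example}
Let all distances equal $1/2$. Elek observed that complete graphs and high-dimensional spheres both converge to this space, with different observable diameters. They give $\cP^+$ and $\cP^-$. By Theorem \ref{conc}, the possible concentration limits are exactly the mm-spaces of diameter at most $1/2$.
\end{example}

\begin{example}
The set $\Pi(\zeta)$ need not be the whole order interval between $\cP^-$ and $\cP^+$. Let $X=\{1,2\}$ be uniform, with $d(1,1)=11$ and $d=10$ otherwise. Let $Y$ have four points of masses $0.1,0.1,0.4,0.4$. Put the two light points at distance $11$, and all other pairs of distinct points at distance $10$. Then $\cP^-(X)\subset\cP(Y)\subset\cP^+(X)$. A kernel $G$ with $\tau(Y,G)=\tau(X)$ would equal $10+1_{A\times A}$ for a set $A$ of mass $1/2$ containing both light points. There is no such set.
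\end{example}

\subsection{Random distances}
One would like to drop the word ``deterministic'' from Theorems \ref{main} and \ref{fibre}, perhaps after replacing $\rho_X$ by a better formula. This is impossible. For a nonempty compact set $C\subset\Prob(Q)$, consider the continuous increasing invariant
$$I_C(\cP)=-\dist(\cM_Q(\cP),C),$$
where $\dist$ is the least distance between points of the two sets. Call a measure \emph{rational} if it has finite support, with rational coordinates and weights.

\begin{theorem}\label{undec}
There is a qmm-space $X_0$ with sixteen points, rational probabilities and lengths in $\{6,\dots,12\}$, such that $\zeta_0=\tau(X_0)$ has the following properties.

\emph{(a)} The set $\Pi(\zeta_0)$ has no least element. In particular, $(\zeta_0,\cP^-(X_0))\notin\cJ$.

\emph{(b)} There is no algorithm that, given a cube $Q$, a finite set $C$ of rational measures on $Q$ and a rational $\e>0$, computes
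$$\liminf_{\tau(Y)\to\zeta_0}I_C(\cP(Y))=\min_{\cP\in\Pi(\zeta_0)}I_C(\cP)$$
with error at most $\e$.
\end{theorem}

In contrast, for a finite qmm-space with rational data, $I_C(\cP^\pm(X))$ can be approximated by rounding observables to a grid. So the upper limit is computable, and so is the lower limit in the deterministic case. Part (b) rests on the undecidability theorem behind the disproof of the Aldous--Lyons conjecture \cite{BCLV,BCV}. We do not determine the lower limit of the observable diameter itself when the distances are random.

\section{Cylindrical metrics}
Let $\rho$ be generated by $f_1,f_2,\dots$. Put $\phi_m=(f_1,\dots,f_m)$, and let $Y_m\subset\bR^m$ be the compact mm-space defined by the law of $\phi_m$. Approximations of the following kind are standard for extended metric spaces \cite{AES,GSV}.

\begin{lemma}\label{cyl}
Every $g\in\Lip(\rho)$ is the $L^2$-limit of functions $g_m\circ\phi_m$ with $g_m$ $1$-Lipschitz on $Y_m$. Consequently, $\cP(Y_m)$ increases and converges to $\cP(\rho)$.
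\end{lemma}
\begin{proof}
Fix a Polish topology on $X$ inducing its Borel structure. By Lusin's theorem, there is a compact set $E$ of measure at least $1-\e$ on which $g$ and all the $f_k$ are continuous and $g$ is $1$-Lipschitz for $\rho$. Put
$$g_m(p)=\min_{y\in E}\big(g(y)+\|p-\phi_m(y)\|\big).$$
For $x\in E$, the numbers $g_m(\phi_m(x))$ increase and are at most $g(x)$. If $y$ is a limit point of the minimizers, their limit is at least $g(y)+\|\phi_l(x)-\phi_l(y)\|$ for each $l$. It is therefore at least $g(y)+\rho(x,y)\ge g(x)$. Truncate $g_m$ to $[\inf g,\sup g]$ and let $\e\to0$. The second assertion follows by applying this to each coordinate.
\end{proof}

Now let $X$ be a qmm-space, and fix a countable algebra $\cB$ generating its Borel sets. For $B\in\cB$ of positive measure, let $d^*_B(x)$ be the average of the measures $d^*(x,z)$ over $z\in B$. For a rational interval $J\subset(0,1)$ and $R\in\bN$, put
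\begin{equation}\label{hdef}
H_{J,R}(\alpha)=\frac1{|J|}\int_J (q_\alpha(u)\wedge R)\,du,\qquad h_{B,J,R}(x)=H_{J,R}(d^*_B(x)).
\end{equation}
The functional $H_{J,R}$ is weakly continuous. Its value at the empirical measure of $t_1,\dots,t_m$ is a $1$-Lipschitz function of $(t_j\wedge R)_{j\le m}$.

\begin{lemma}\label{lower}
The functions $h_{B,J,R}$ generate $\rho_X$, and $\rho_X\le\ud$ almost everywhere.
\end{lemma}
\begin{proof}
For finite $r$, the condition $W_\infty(\alpha,\beta)\le r$ is equivalent to the countable system of linear inequalities
$$\alpha[0,t]\le\beta[0,t+r],\quad \beta[0,t]\le\alpha[0,t+r]\qquad(t\ge0\text{ rational}).$$
Such a system holds for almost every $z$ if and only if it holds after averaging over each $B$. Thus $\rho_X(x,y)=\sup_B W_\infty(d_B^*(x),d_B^*(y))$ for all $x,y$. Since $W_\infty(\alpha,\beta)=\sup_{J,R}|H_{J,R}(\alpha)-H_{J,R}(\beta)|$, the first assertion follows.

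For almost every $(x,y,z)$, the triangle inequality gives $s\le\ud(x,y)+t$ and $t\le\ud(x,y)+s$ for all $s$ in the support of $d^*(x,z)$ and all $t$ in the support of $d^*(y,z)$. This proves the second assertion.
\end{proof}

\section{Representing joint limits}
\subsection{Observables that survive}
The first lemma shows that the functions \eqref{hdef} can be adjoined to any limit of observables.

\begin{lemma}\label{landmark}
Let $\cP(X_n)\to\cP$, and let $F_n:X_n\to Q$ be $1$-Lipschitz. Let $X$ be a qmm-space and $F:X\to Q$ a Borel map. Suppose that the arrays $(d_{X_n}(x_i,x_j),F_n(x_i))_{i,j}$ converge in law to $(D_{ij},F(x_i))_{i,j}$. Then the law of $(F,h_1,\dots,h_l)$ belongs to $\cP$ for any functions $h_1,\dots,h_l$ of the form \eqref{hdef}.
\end{lemma}
\begin{proof}
Let $R$ be the largest truncation level of the $h_i$. Given $z=(z_1,z_2,\dots)\in X^{\bN}$, choose $x$ with law $\mu$, and then independent lengths $L_j$ with laws $d^*(x,z_j)$. Let $\nu_{z,m}$ be the law of $(F(x),L_1\wedge R,\dots,L_m\wedge R)$. For independent random $z_j$, this is a random measure. Define $\nu^n_{z,m}$ on $X_n$ in the same way. It belongs to $\cP(X_n)$, because distance functions are $1$-Lipschitz.

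For continuous functions $\psi_1,\dots,\psi_r$ we have
$$\bE\prod_{a=1}^r\int\psi_a\,d\nu_{z,m}
=\bE\prod_{a=1}^r\psi_a\big(F(x_{m+a}),D_{1,m+a}\wedge R,\dots,D_{m,m+a}\wedge R\big),$$
and likewise on $X_n$. By the Stone--Weierstrass theorem, $\nu^n_{z,m}$ converges in law to $\nu_{z,m}$. Hence, for almost every $z$, all the measures $\nu_{z,m}$ belong to $\cP$.

By the law of large numbers and Fubini's theorem, we can fix such a $z$ with a further property. For each $B\in\cB$ of positive measure, the empirical measure of the $L_j$ with $j\le m$ and $z_j\in B$ converges almost surely to $d_B^*(x)$. Applying the functionals $H$ to these empirical measures, we express $(F,h_1,\dots,h_l)(x)$ as an almost sure limit of uniformly bounded $1$-Lipschitz images of the vectors with laws $\nu_{z,m}$.
\end{proof}

\subsection{The proof of Theorem \ref{main}(a)}
We use exchangeable arrays, as Diaconis and Janson did for graph limits \cite{DJ}. Consider a random array $(D_{ij},\Phi_i)$ with compact metric ranges and with $D_{ij}=D_{ji}$. Suppose that its law is invariant under permutations of $\bN$, and that its restrictions to disjoint index sets are independent. The Aldous--Hoover theorem \cite[Chapter 7]{K} says that it can be realized as
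$$D_{ij}=\Delta(x_i,x_j,u_{\{i,j\}})\quad(i\ne j),\qquad \Phi_i=\Phi(x_i).$$
Here $\Delta$ and $\Phi$ are Borel, $\Delta$ is symmetric in its first two arguments, and the $x_i$ and $u_{\{i,j\}}$ are independent and uniform on $[0,1]$.

Let $(\tau(X_n),\cP(X_n))\to(\zeta,\cP)$. Choose a countable dense subset of each $\cM_Q(\cP)$. For each chosen measure, take $1$-Lipschitz maps $X_n\to Q$ whose laws converge to it. List the coordinates of all these maps as $f^n_1,f^n_2,\dots$, in an order independent of $n$.

Along a subsequence, the arrays $\big(d_{X_n}(x_i,x_j),(f^n_k(x_i))_k\big)$ converge in law. The limit satisfies the hypotheses of the Aldous--Hoover theorem. Let $d^*(x,y)$ be the law of $\Delta(x,y,u)$, and write $\Phi=(f_k)_k$. The triangle inequality and the inequalities $|f_k(x_1)-f_k(x_2)|\le D_{12}$ are closed conditions, so they hold almost surely. Thus $X=([0,1],d^*)$ is a qmm-space with $\tau(X)=\zeta$, and $|f_k(x)-f_k(y)|\le\ud(x,y)$ almost everywhere.

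Let $\rho$ be generated by the $f_k$ together with the functions \eqref{hdef}. It is compatible by Lemma \ref{lower}. The choice of the $f_k$ gives $\cP\subset\cP(\rho)$. By Lemma \ref{landmark}, the law of every finite set of generators belongs to $\cP$. Since $1$-Lipschitz maps into cubes extend from subsets, $\cP(Y_m)\subset\cP$ for all $m$. Lemma \ref{cyl} now gives $\cP(\rho)\subset\cP$. \qed

\section{Realizing compatible metrics}
Random samples will turn out to have the largest possible limit pyramid, so they cannot realize a prescribed $\rho$. Instead, we approximate $d$ by kernels on the spaces $Y_m$, and then realize each kernel.

\subsection{Approximation in two variables}
We have to make a function Lipschitz in its second variable without spoiling the Lipschitz property in the first.

\begin{lemma}\label{smooth}
Let $\phi:(X,\mu)\to Y$ be a measure preserving map to an mm-space. Let $\cL\subset L^2(X)$ consist of the square integrable functions $g\circ\phi$ with $g$ $1$-Lipschitz. Let $h:X^2\to[0,R]$ be symmetric and measurable, and put
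$$\e^2=\int\dist_{L^2}(h(\cdot,z),\cL)^2\,d\mu(z).$$
Then there is a symmetric $G:Y^2\to[0,R]$, $1$-Lipschitz in each variable, such that $\|G\circ(\phi\times\phi)-h\|_2\le2\e$.
\end{lemma}
\begin{proof}
The set $\cL$ is a closed convex lattice. It contains the constants and is invariant under adding them. The nearest point projection $P$ onto $\cL$ is therefore $1$-Lipschitz in $L^2$, fixes the constants and commutes with adding them.

We recall the standard proof that $P$ preserves order. Let $u\le v$ and $w=(Pu-Pv)^+$. The functions $Pu-w$ and $Pv+w$ lie in $\cL$, so
$$\langle u-Pu,-w\rangle\le0,\qquad\langle v-Pv,w\rangle\le0.$$
Adding gives $\langle v-u,w\rangle+\|w\|_2^2\le0$, whence $w=0$. It follows that $P$ is also $1$-Lipschitz in $L^\infty$.

Let $P_1$ and $P_2$ denote $P$ applied in the first and in the second variable, and put $F=P_2P_1h$. Then $0\le F\le R$ and
$$\|F-h\|_2\le\|P_2P_1h-P_2h\|_2+\|P_2h-h\|_2\le2\e.$$
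For almost every $(x,x')$ we have
$$\|P_1h(x,\cdot)-P_1h(x',\cdot)\|_\infty\le d_Y(\phi x,\phi x').$$
The same holds for $F$, by the $L^\infty$ estimate. Also $F(x,\cdot)\in\cL$. Hence, almost everywhere,
$$|F(x,z)-F(x',z')|\le d_Y(\phi x,\phi x')+d_Y(\phi z,\phi z').$$
The function
$$G_0(p,q)=\essinf_{x,z}\big(F(x,z)+d_Y(p,\phi x)+d_Y(q,\phi z)\big)$$
is $1$-Lipschitz in each variable. The last inequality and the full support of $\mu_Y$ give $G_0\circ(\phi\times\phi)=F$ almost everywhere. Take $G(p,q)=(G_0(p,q)+G_0(q,p))/2$.
\end{proof}

\subsection{Realizing a kernel}
We modify the familiar product with a L\'evy family \cite{Gro}.

\begin{lemma}\label{levy}
If $G$ is a kernel on $Y\in\chi$, then $(\tau(Y,G),\cP(Y))\in\cJ$.
\end{lemma}
\begin{proof}
Give $Z_n=Y\times\{0,1\}^n$ the product of $\mu_Y$ and the uniform measure, and put
$$d_n((x,s),(y,t))=\min\big\{G(x,y),\ d_Y(x,y)+n^{-3/4}\|s-t\|_1\big\}.$$
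Both terms satisfy the triangle inequality, and the mixed case follows from $G(x,z)\le d_Y(x,y)+G(y,z)$. So $d_n$ is a separable pseudometric. For random $s,t$, the second term tends to infinity in probability. Hence $\tau(Z_n)\to\tau(Y,G)$.

Since $d_n\ge d_Y$, we have $\cP(Y)\subset\cP(Z_n)$. If $f$ is $1$-Lipschitz on $Z_n$, then $\bar f(x)=\bE_sf(x,s)$ is $1$-Lipschitz on $Y$. Changing one coordinate of $s$ changes $f$ by at most $n^{-3/4}$, so the Efron--Stein inequality gives $\|f-\bar f\|_2^2\le n^{-1/2}$. Therefore $\cP(Z_n)\to\cP(Y)$.
\end{proof}

\subsection{The proof of Theorem \ref{main}(b)}
Let $\phi_m$ and $Y_m$ be associated with $\rho$. Fix $R\in\bN$ and put $h=d\wedge R$. Since $\rho_X\le\rho$ everywhere, the average of $h(\cdot,z)$ over any set of positive measure lies in $\Lip(\rho)$. Averaging over the cells of finer and finer finite partitions, we approximate $h$ in $L^2(X^2)$ by functions with finitely many distinct columns, all in $\Lip(\rho)$.

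By Lemma \ref{cyl}, the number $\e$ of Lemma \ref{smooth} for $\phi=\phi_m$ tends to zero as $m\to\infty$. So there are $m=m(R)\ge R$ and a symmetric function $G'_R$ on $Y_m^2$, $1$-Lipschitz in each variable, such that
$$\|G_R'\circ(\phi_m\times\phi_m)-d\wedge R\|_2\le1/R.$$
Then $G_R=\max(G'_R,d_{Y_m})$ is a kernel. The pull-back of $d_{Y_m}$ is at most $\rho$, and $\rho\le d$ almost everywhere. Thus the pull-backs of $G_R$ converge to $d$ in measure, as maps into the compact space $[0,\infty]$.

It follows that $\tau(Y_{m(R)},G_R)\to\tau(X)$, while $\cP(Y_{m(R)})\to\cP(\rho)$. Since $\cJ$ is closed, Lemma \ref{levy} finishes the proof. \qed

\subsection{The proof of Theorem \ref{conc}}
Sufficiency is Lemma \ref{levy}. Suppose that $X_n$ concentrates to $Y$ and that $\tau(X_n)\to\zeta$. By the definition of the observable distance, there are measure preserving maps $\phi_n:[0,1]\to X_n$ and $\psi_n:[0,1]\to Y$ with the following property. The pull-backs of the two sets of real $1$-Lipschitz functions have Hausdorff distance $o(1)$ in the metric of convergence in measure.

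Let $d_n$ be the pull-back of $d_{X_n}$, and fix $R\in\bN$. After truncating the approximating functions to $[0,R]$, we can apply Lemma \ref{smooth} to $d_n\wedge R$ and $\psi_n$ with $\e=o(1)$. By the Arzel\`a--Ascoli theorem, along a subsequence the resulting functions converge pointwise for every $R$. We obtain symmetric functions $G_R$, $1$-Lipschitz in each variable, such that
$$\|G_R\circ(\psi_n\times\psi_n)-d_n\wedge R\|_2\to0.$$
Then $G_R=G_{R+1}\wedge R$. The function $G=\sup_RG_R$ satisfies the second kernel inequality, and its sampling law is $\zeta$.

If $g:Y\to[0,R]$ is $1$-Lipschitz, then $g\circ\psi_n$ is within $o(1)$ in measure of a function that is $1$-Lipschitz for $d_n$. Hence $|g(x)-g(y)|\le G_R(x,y)$ almost everywhere, and by continuity everywhere. Taking truncated distance functions for $g$ gives $d_Y\le G$. \qed

\section{The proof of Theorem \ref{fibre}}
Let $X[N]$ be the set $\{1,\dots,N\}$ with the uniform measure and the random pseudometric $D_{ij}\wedge N$. In this section $N$ runs through the powers of two. The next lemma follows the argument of \cite[Section 8]{E}.

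\begin{lemma}\label{top}
The greatest element of $\Pi(\zeta)$ is $\cP^+(X)$, and $\cP(X[N])\to\cP^+(X)$ almost surely.
\end{lemma}
\begin{proof}
Let $X'$ be a pull-back of $X$ under a measure preserving map $\Psi$. Clearly $\cP^+(X)\subset\cP^+(X')$. Given a $1$-Lipschitz $f:X'\times[0,1]\to Q$, disintegration provides a Borel map $g:X\times[0,1]\to Q$ such that $(x,g(x,u))$ has the law of $(\Psi(x'),f(x',u))$. Then $g$ is $1$-Lipschitz, so $\cP^+(X)=\cP^+(X')$. By the uniqueness theorem, $\cP^+(X)$ depends only on $\zeta$. Theorem \ref{main}(a) now shows that it contains every element of $\Pi(\zeta)$.

Let $\psi$ be a continuous function of the distances between $r$ points. The integral $\int\psi\,d\tau(X[N])$ is an average over $r$-tuples, and disjoint tuples give independent terms. Its mean tends to $\int\psi\,d\zeta$ and its variance is $O(1/N)$. Hence $\tau(X[N])\to\zeta$ almost surely.

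Let $f:X\times[0,1]\to Q$ be $1$-Lipschitz, and take independent uniform variables $u_i$. Almost surely, $i\mapsto f(x_i,u_i)$ is $1$-Lipschitz on $X[N]$ for $N\ge\diam Q$, and its law converges to that of $f$. Apply this to a countable family of maps with dense laws. We find that, almost surely, every limit point of $\cP(X[N])$ contains $\cP^+(X)$. It also lies in $\Pi(\zeta)$, so it equals $\cP^+(X)$.
\end{proof}

\begin{lemma}\label{connected}
The set $\Pi(\zeta)$ is connected.
\end{lemma}
\begin{proof}
Let $(\tau(X_n),\cP(X_n))\to(\zeta,\cP)$. Let $\hat\mu$ be the empirical measure of $N$ independent points of $X_n$. For $0\le t\le1$, let $X_n^t$ be $X_n$ with the measure $(1-t)\mu_{X_n}+t\hat\mu$. Since $1$-Lipschitz maps into cubes extend from subsets, $t\mapsto(\tau(X_n^t),\cP(X_n^t))$ is a continuous path.

For $\psi$ as above, $\int\psi\,d\tau(X_n^t)$ is a convex combination of $2^r$ integrals that do not depend on $t$. In each of them, some variables have law $\hat\mu$ and the others have law $\mu_{X_n}$. Each integral differs from $\int\psi\,d\tau(X_n)$ by $O(N^{-1/2})$ in $L^2$, uniformly in $n$. So, for large $n$ and $N$, the first coordinate of the whole path is close to $\zeta$ with high probability.

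For fixed $N$, the pyramid $\cP(X_n[N])$ is a continuous function of the sampled matrix, so it converges in law to $\cP(X[N])$. Moreover, $\cM_Q(X_n^1)=\cM_Q(X_n[N])$ if $\diam Q\le N$. Take $N$ large and then $n$ large. By Lemma \ref{top}, $\cP(X_n^1)$ is then close to $\cP^+(X)$ with high probability.

We can thus choose a sequence of these paths whose Hausdorff limit lies in $\{\zeta\}\times\Pi(\zeta)$ and contains both $(\zeta,\cP)$ and $(\zeta,\cP^+(X))$. This limit is connected.
\end{proof}

The set $\Pi(\zeta)$ is compact by definition. Lemma \ref{landmark} with $F_n=0$, together with Lemmas \ref{cyl} and \ref{lower}, shows that all its elements contain $\cP^-(X)$. If $X$ is deterministic, then $\cP^-(X)\in\Pi(\zeta)$ by Theorem \ref{main}(b). Finally, the set of possible limits of $I$ is $I(\Pi(\zeta))$, which is connected by Lemma \ref{connected}. \qed

\section{Random distances and permutations}
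A sequence that converges to a space with random distances has many distinct distance functions. We will use conditions on observables to make these functions into the points of a finite permutation action. The encoding is modelled on the long code tests of complexity theory \cite{BGS}.

\subsection{Subgroup tests}
A \emph{test} is a finite set $K$ of reduced words in a finitely generated free group, together with a family $\cA$ of subsets of $K$. Let $\|K\|$ be the total length of the words. A point $v$ of a nonempty finite set on which the group acts \emph{passes} if $\{w\in K:wv=v\}\in\cA$.

Suppose that the generators act only by partial bijections, each defined outside a fraction $\e$ of the points. Then all words of $K$ are defined outside a fraction $\e\|K\|$ of the points. We \emph{complete} such an action by extending the partial bijections to permutations.

\begin{proposition}[Bowen, Chapman, Lubotzky and Vidick]\label{bclv}
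There is an algorithm that assigns to each Turing machine a test and a rational $\eta\in(0,1]$ with the following properties. If the machine halts, then there is a finite action in which every point passes. Otherwise, in every finite action at least a fraction $\eta$ of the points fail. The group may be taken to be $\bF_3=\langle a,b,c\rangle$.
\end{proposition}
\begin{proof}
Apart from the last sentence, this is the reduction from the halting problem to subgroup tests proved in \cite{BCLV,BCV}. We have only combined the finitely many challenges of a subgroup test into one.

If the generators are $s_0,\dots,s_{k-1}$, substitute $s_j=a^{-j}ba^j$. The new test requires that $c$ fix one of $v,av,\dots,a^{k-1}v$. If $cv=v$, it also requires that $c$ fix every $s_jv$ and that $v$ pass the old test.

An action on $V$ without failures gives one on $V\times\bZ_k\times\bZ_2$. Here $a$ increases the second coordinate $j$, the element $b$ applies $s_j$ to the first coordinate, and $c$ flips the third coordinate exactly when $j\ne0$.

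Conversely, suppose that a fraction $\e\le1/2$ of the points fail the new test. The fixed set of $c$ then has density at least $1/(2k)$. Restrict the $s_j$ to this set and complete. In the resulting action, a fraction at most $2k\e(1+\|K\|)$ of the points fail the old test. So it suffices to divide $\eta$ by $2k(1+\|K\|)$.
\end{proof}

\subsection{A rigidity lemma}
Let $\xi$ take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. For a finite set $V$, give $\{-1,0,1\}^V$ the corresponding product measure and the maximum metric. The functions $\pm x_v$ are called \emph{dictators}. Distinct dictators $u,u'$ satisfy
\begin{equation}\label{dict}
\|u-u'\|_1\ge3/4,\qquad\bP(u>u')\ge1/4.
\end{equation}

\begin{lemma}\label{rigid}
Let $E\subset\{-1,0,1\}^V$, and let $u:E\to\{-1,0,1\}$ be $1$-Lipschitz. Suppose that $\bP(u=j)\ge\bP(\xi=j)-\e$ for each $j$. Then $u$ agrees with a dictator outside a set of measure $O(\e)$, with an absolute constant.
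\end{lemma}
\begin{proof}
A \emph{filling} of $x$ is a vector $y\in\{\pm1\}^V$ that agrees with the nonzero coordinates of $x$. Two points with a common filling have distance at most one. Hence there is $F:\{\pm1\}^V\to\{\pm1\}$ that equals $u(x)$ on all fillings of $x$ whenever $u(x)=\pm1$. The average of $F$ over the fillings of $x$ is
$$\tilde F(x)=\sum_{A\subset V}\hat F(A)\prod_{v\in A}x_v.$$

Extend $u$ by zero. Then $\bE u=O(\e)$ and $\bE u\tilde F=\bE u^2=\frac12+O(\e)$. With $w=\sum_v\hat F(\{v\})^2$, we get
$$0\le\Var(u-\tilde F)=\sum_{A\ne\emptyset}2^{-|A|}\hat F(A)^2-\frac12+O(\e)\le\frac{w-1}4+O(\e).$$
Thus $1-w$ and $\Var(u-\tilde F)$ are $O(\e)$.

The theorem of Friedgut, Kalai and Naor \cite{FKN} says that $\|F\mp y_v\|_2^2=O(1-w)$ for some $v$ and some sign. Averaging over fillings gives $\|\tilde F\mp x_v\|_2^2=O(\e)$. Hence $\|u\mp x_v\|_2^2=O(\e)$.
\end{proof}

\subsection{The space $X_0$ and the forbidden measures}
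Let $\Gamma$ consist of three directed triangles, named $a,b,c$, with one common vertex $o$. The points of $X_0$ are the seven vertices and the nine edges of $\Gamma$. We call them \emph{types}, and give them masses $m_t$ proportional to $3,3^2,\dots,3^{16}$.

For an edge $e$ from $i$ to $j$, let $d^*(i,e)$ be the law of $11+\xi$, and let $d^*(j,e)$ be the law of $7+\xi$. We call these pairs of types \emph{incident}. For all other pairs, including equal ones, let $d^*=\delta_9$. All lengths lie in $[6,12]$, so $X_0$ is a qmm-space.

For any two distinct types, some type is incident to exactly one of them. By the choice of the masses, distinct types therefore have distinct mean distances to a random point. Edges $e,e'$ are \emph{consecutive} if the head of $e$ is the tail of $e'$.

Fix a test $(K,\cA)$ over $\bF_3$ and a rational $\eta\in(0,1]$, and put
$$N=2+3\|K\|,\qquad\theta=\frac{\eta}{12N},\qquad Q=[-12,12]^{16+N}.$$

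Consider a probability space with disjoint events $A_t$ of positive measure, one for each type. A function $f$ assigned to an edge from $i$ to $j$ has two \emph{ends}. Its tail is $(f-11)|_{A_i}$ and its head is $(f-7)|_{A_j}$. Two ends at the same vertex are \emph{near} if their distance in $L^1$ of the conditional measure is less than $1/4$. They are \emph{far} if it is greater than $1/2$. For a family of functions assigned to edges, consider the following conditions.
\begin{itemize}
\item[(S1)] Any two ends at the same vertex are near or far.
\item[(S2)] Two functions assigned to the same edge have near tails if and only if they have near heads.
\end{itemize}
Under (S1), nearness is an equivalence relation. Let $V_i$ be the set of classes at $i$. Under (S2), an edge $e$ from $i$ to $j$ defines a partial bijection $\sigma_e$ from $V_i$ to $V_j$. Going around the triangles, we get partial bijections $\sigma_a,\sigma_b,\sigma_c$ of $V_o$. The family is \emph{sound} if it satisfies (S1), (S2) and the following condition.
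\begin{itemize}
\item[(S3)] Every $v\in V_o$ at which all words of $K$ are defined passes the test.
\end{itemize}
An unsound family has an unsound subfamily with at most $N$ members. For families of a fixed finite size, soundness is an open condition on the distances between the ends.

A random vector $(\ell,f_1,\dots,f_N)\in Q$ is \emph{labelled} if $\ell=(3\cdot1_{A_t})_t$ for a partition with $\bP(A_t)=m_t$. An \emph{$e$-arrow} is a function whose conditional law on each $A_t$ is $d^*(t,e)$. We assign it to the edge $e$. Let $C$ be the set of laws of labelled vectors of the following two kinds.
\begin{itemize}
\item[(I)] The functions $f_1,\dots,f_N$ are arrows, possibly repeated, and they form an unsound family.
\item[(II)] For some consecutive edges $e,e'$,
$$\bP(f_1=0\mid A_e)+\bP(f_1=5\mid A_{e'})\ge1+\theta.$$
\end{itemize}
The set $C$ is nonempty and compact.

\subsection{From actions to limits}
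\begin{proposition}\label{complete}
There is an absolute rational constant $c_0>0$ with the following property. If every point of some finite action passes the test, then $\dist(\cM_Q(\cP),C)\ge c_0\theta$ for some $\cP\in\Pi(\zeta_0)$.
\end{proposition}
\begin{proof}
Let $V$ be such an action. Let $\pi_e$ be the action of the corresponding generator if $e$ is the first edge of a triangle, and the identity otherwise.

We define a finite deterministic qmm-space $X_V$ with one part $\Omega_t$ of mass $m_t$ for each type. For a vertex $i$, let $\Omega_i=\{-1,0,1\}^V$, with the product measure. For an edge $e$, let $\Omega_e=V$, with the uniform measure. If $e$ goes from $i$ to $j$ and $v\in\Omega_e$, put
$$d(x,v)=11+x_v\quad(x\in\Omega_i),\qquad d(y,v)=7+y_{\pi_ev}\quad(y\in\Omega_j).$$
All other distances are $9$.

The metric $\rho=\rho_{X_V}$ takes integer values. Each part has $\rho$-diameter at most $2$, and on $\Omega_i$ the metric $\rho$ is the maximum metric. Moreover,
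\begin{align}
\rho(x,y)&=4&&\text{for }x\in\Omega_i,\ y\in\Omega_j\text{ with }y_{\pi_ev}=x_v\text{ for all }v,\label{match1}\\
\rho(v,v')&=4&&\text{for }v\in\Omega_e,\ v'=\pi_ev\in\Omega_{e'},\text{ with }e,e'\text{ consecutive}.\label{match2}
\end{align}
Indeed, in each case the two distance functions differ by exactly $4$ on the part incident to both points, and by at most $3$ elsewhere.

Replace $V$ by more and more disjoint copies of itself. In a sample of fixed size, the points of the edge parts then address distinct coordinates with probability tending to one. Hence $\tau(X_V)\to\zeta_0$. By Theorem \ref{main}(b), every limit point of $\cP^-(X_V)$ lies in $\Pi(\zeta_0)$. It is therefore enough to prove the estimate for $\cP^-(X_V)$.

Put $\delta=c_0\theta$, with $c_0$ small. Suppose that the law of a $1$-Lipschitz map $F:(X_V,\rho)\to Q$ is at distance less than $\delta$ from $C$. By Strassen's theorem, we can couple a random point $\omega\in X_V$ with a vector $(\ell,f)$ whose law is in $C$, so that $\|F(\omega)-(\ell,f)\|\le\delta$ on an event $\cG$ of probability at least $1-\delta$. Any two outcomes in $\cG$ satisfy
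\begin{equation}\label{almost}
\|(\ell,f)-(\ell',f')\|\le\rho(\omega,\omega')+2\delta.
\end{equation}
So, on $\cG$, the label $\ell$ is constant on each part. Every label occurs, and the masses are distinct. Hence the events $A_t$ and $\{\omega\in\Omega_t\}$ agree on $\cG$.

In case (II), consider the points of $\Omega_e$ that occur in $\cG$ with $f_1=0$, and the points of $\Omega_{e'}$ that occur with $f_1=5$. Their total number is at least $(1+\theta-O(\delta))|V|>|V|$. So they include a pair as in \eqref{match2}. This contradicts \eqref{almost}.

In case (I), the arrows take integer values. By \eqref{almost}, on $\cG$ they are $1$-Lipschitz functions of $\omega$. By Lemma \ref{rigid}, each end agrees with a dictator with probability $1-O(\delta)$. By \eqref{dict}, two ends at a vertex are near if their dictators coincide, and far otherwise.

Let $u$ and $u'$ be the dictators of the tail and the head of an $e$-arrow. For all but $O(\delta)$ of the pairs in \eqref{match1}, measured by the law of $x$, we have
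$$11+u(x)-7-u'(y)\le4.$$
By \eqref{dict}, this forces $u=\pm x_v$ and $u'=\pm y_{\pi_ev}$ with the same $v$ and the same sign. Thus (S1) and (S2) hold, and $\sigma_e$ is a restriction of $\pi_e\times\mathrm{id}$ on $V\times\{\pm\}$. Every point of $V$ passes, so (S3) holds too. The family is sound, which is a contradiction.
\end{proof}

\subsection{From limits to actions}
\begin{proposition}\label{sound}
If $\cM_Q(\cP)\cap C=\emptyset$ for some $\cP\in\Pi(\zeta_0)$, then there is a finite action in which the fraction of failing points is less than $\eta$.
\end{proposition}
\begin{proof}
Let $(X_n,d_n,\mu_n)$ converge to $(\zeta_0,\cP)$. Replace $d_n$ by $d_n\wedge12$. This preserves the sampling limit and shrinks $\cM_Q(X_n)$. So no limit point of laws of $1$-Lipschitz maps $X_n\to Q$ lies in $C$.

\emph{The partition.} Let $\bar d_n(x)=\int d_n(x,y)\,d\mu_n(y)$. Row averages of the sampled matrix approximate $\bar d_n(x_i)$ in $L^2$, uniformly in $n$, and the same is true in $X_0$. Give $x\in X_n$ the type whose mean distance is nearest to $\bar d_n(x)$, and let $A_t^n$ be the set of points of type $t$. The sampled matrices then converge in law jointly with the types. In particular, $\mu_n(A^n_t)\to m_t$. Samples of three points give, for continuous $\psi$,
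$$\int_{A_t^n}\Big(\int_{A_{t'}^n}\big(\psi(d_n(x,z))-\langle d^*(t',t),\psi\rangle\big)\,d\mu_n(x)\Big)^2d\mu_n(z)\to0.$$
After removing sets of measure $o(1)$, we may assume that the law of $d_n(\cdot,z)$ on $A_{t'}^n$ tends to $d^*(t',t)$, uniformly in $z\in A_t^n$.

Let $z,z'$ have distinct types, and consider a part incident to exactly one of them. At some point of this part, the distances to $z$ and $z'$ differ by $3-o(1)$. So the parts are $(3-o(1))$-separated. The $1$-Lipschitz functions $\ell^n_t=(3-\dist(\cdot,A_t^n))^+$ therefore satisfy $\|\ell_t^n-3\cdot1_{A^n_t}\|_1\to0$.

\emph{The partial action.} For each edge $e$ and each $z\in A_e^n$, assign the function $d_n(\cdot,z)$ to $e$. This family is sound for large $n$. Otherwise, we could choose unsound $N$-tuples for infinitely many $n$ and adjoin $\ell^n$ to them. Any limit point of their laws would be of kind (I).

The sets of classes $V_i$ are finite, since the $1$-Lipschitz functions with values in $[0,12]$ form a compact subset of $L^1(\mu_n)$. The classes of the ends of $d_n(\cdot,z)$ are locally constant in $z\in A_e^n$. Let $p_e^-$ and $p_e^+$ be the laws of the tail class and the head class for a random $z\in A_e^n$. Then $(\sigma_e)_*p_e^-=p_e^+$.

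\emph{Almost invariance.} We claim that, for large $n$ and all consecutive $e,e'$,
\begin{equation}\label{hall}
\|p_e^+-p_{e'}^-\|_1\le2\theta.
\end{equation}
Suppose that this fails for infinitely many $n$, and let $i$ be the common vertex. Choose $U\subset V_i$ with $p_e^+(U)+p_{e'}^-(V_i\setminus U)\ge1+\theta$. Let $E\subset A_e^n$ be the set of points with head class in $U$. Let $E'\subset A^n_{e'}$ be the set of points with tail class outside $U$.

For $z\in E$ and $z'\in E'$, the corresponding ends $u,u'$ at $i$ are far. In any limit of their joint laws, both have the law of $\xi$ and they are not almost surely equal. Hence $u'-u\ge1$ with positive probability in the limit. By compactness,
$$d_n(z,z')\ge4+\sup_{A^n_i}(u'-u)\ge5-o(1),$$
uniformly in $z$ and $z'$. The function $g_n=\dist(\cdot,E)\wedge5$ thus equals $0$ on $E$ and $5-o(1)$ on $E'$. Any limit point of the laws of $(\ell^n,g_n,\dots,g_n)$ is of kind (II). This contradiction proves \eqref{hall}.

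\emph{A finite action.} Fix a large $n$, and let $p=p_{e_0}^+$ for an edge $e_0$ entering $o$. Applying \eqref{hall} five times gives $\|(\sigma_s)_*p-p\|_1\le10\theta$ for $s=a,b,c$. Here mass outside the domain of $\sigma_s$ is discarded. Hence
$$\sum_{v\in\operatorname{dom}\sigma_s}\min\big(p(v),p(\sigma_sv)\big)\ge1-10\theta.$$

We finish with the level set argument familiar from the theory of amenability. For large $M$, let
$$Z=\{(v,j)\in V_o\times\bN:1\le j\le Mp(v)\}.$$
Each map $(v,j)\mapsto(\sigma_sv,j)$ is a partial bijection of $Z$, defined outside a fraction $11\theta$ of the points. Complete this action. By (S3), the fraction of failing points is at most $11\theta\|K\|<\eta$.
\end{proof}

\section{The proof of Theorem \ref{undec}}
(a) Take $K=\{a\}$ and $\eta=1$. Consider the three tests with $\cA_1=\{K\}$, $\cA_2=\{\emptyset\}$ and $\cA_3=\emptyset$. Their sets of forbidden measures satisfy $C_3=C_1\cup C_2$.

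Each of the first two tests has a finite action without failures. By Proposition \ref{complete}, a least element of $\Pi(\zeta_0)$ would avoid both $C_1$ and $C_2$. By Proposition \ref{sound}, some point of some action would then pass the third test, which is impossible. Since every element of $\Pi(\zeta_0)$ contains $\cP^-(X_0)$, this pyramid does not lie in $\Pi(\zeta_0)$.

(b) Given a Turing machine, take the test and the number $\eta$ of Proposition \ref{bclv}. Form $Q$, $C$ and $\delta=c_0\theta$. By Propositions \ref{complete} and \ref{sound}, the minimum of $I_C$ on $\Pi(\zeta_0)$ is at most $-\delta$ if the machine halts, and is zero otherwise.

It remains to replace $C$ by a finite set. For $r\in\bN$, rounding all coordinates down to multiples of $1/r$ maps $C$ into itself and moves each measure by at most $1/r$. The elements of $C$ supported on this grid are described by an explicit Boolean combination of rational linear inequalities in their weights. We can therefore compute a finite set $C'$ of rational measures within Hausdorff distance $\delta/4$ of $C$.

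The minimum of $I_{C'}$ on $\Pi(\zeta_0)$ is at most $-3\delta/4$ if the machine halts, and at least $-\delta/4$ otherwise. Computing it with error at most $\delta/5$ would decide the halting problem. \qed

\end{document}
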